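\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dx}{d\mathbf{x}}
\newcommand{\Op}{\Omega^+(t)}
\newcommand{\Om}{\Omega^-(t)}

\title[Finite-time singularity formation for vortex sheets]
{A short proof of finite-time singularity formation for Euler vortex sheets
with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Coutand on the planar two-phase
Euler equations with gravity and surface tension: a small symmetric bubble of
the heavier fluid, released near the bottom of a container with small velocity
and vorticity, cannot evolve smoothly for all time.

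The proof follows the Kelvin impulse of the bubble and applies Green's formula
with one cut-off function. It needs no elliptic estimate, and no control of the
velocity on the top or the sides of the container. It gives a bound on the
lifespan which depends on the initial data only through the area of the bubble.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A moving boundary in a perfect fluid can become singular in several ways. A
rigid body may reach the wall of its container in finite time (\cite{HoMu2008},
\cite{MuRa2015}). The free surface of a single fluid may touch itself while
remaining smooth, as shown by Castro et al \cite{CaCoFeGaGo2013} and by Coutand
and Shkoller \cite{CoSh2014}. A cavity may also collapse, as in the recent work
of Luo and Yang \cite{LuYa2026}.

For two fluids separated by a vortex sheet with surface tension, smooth
solutions exist for a short time (see \cite{Am2003} for irrotational flow, and
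\cite{ChCoSh2008}, \cite{ShZe2011} for flow with vorticity). The second fluid
prevents the smooth self-contact of the one-phase problem (\cite{FeIoLi2016},
\cite{CoSh2016}). Coutand \cite[Theorem 1.1]{Co2019} nevertheless proved that a
heavy bubble placed near the bottom of a container leads to a singularity in
finite time. This is the theorem we reprove. The other results of
\cite{Co2019}, on a lower norm at contact and on rigid bodies, are not
considered here.

The argument of \cite{Co2019}, the only one we know of, integrates the pressure
around the container $\Omega$. This leads to the wall integral
$\int_{\p\Omega}|u^-|^2n_2\,dl$, where $u^-$ is the outer velocity and $n$ the
normal. The integrand has the favourable sign on the bottom and the wrong sign
on the top. The longest step of that proof is an elliptic estimate of $u^-$ on
the rest of the wall. It uses a stream function, a harmonic extension of $n$,
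and averaging over horizontal and vertical slices.

The present paper removes the need for this estimate. We differentiate in time
a quantity $I$ defined on the bubble itself, so that the pressure on the wall
never appears. Only afterwards, at a fixed time, do we move the contour
integrals in $I$ and $I'$ to the wall. A cut-off can then be inserted which
keeps only the bottom, and the result is the autonomous inequality
\[
 I'\ge c\,(W+I^2)\,,\qquad W=(\rho^+-\rho^-)\,g\,|\Omega^+|\,,
\]
where $W$ is the weight of the bubble $\Omega^+$ less its buoyancy.

Two ideas are taken from \cite{Co2019}: the energy confines the bubble, and on
a graph the quadratic wall term controls the square of the linear one. The
quantity $I$ is the downward Kelvin impulse, including the momentum of the
bubble. Its use for bubbles near a wall is classical in potential flow; see
Benjamin and Ellis \cite{BeEl1966} and Blake and Cerone \cite{BlCe1982}. Our
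contribution is the localized argument which combines these ingredients.

The paper is arranged as follows. Sections \ref{problem} to \ref{data} give the
equations, the notations, the conserved quantities and the initial data. In
Section \ref{impulse} we compute $I'$, and in Section \ref{blowup} we deduce:

\begin{theorem}
\label{main}
Let $\rho^+>\rho^-$. Let $\Omega$, $\Omega^+$ and $u_0^\pm$ be symmetric about
the axis $x_1=0$, the bottom of $\Omega$ being a graph as in \eqref{graph}, and
let $h$ be the height of the center of gravity of $\Omega^+$. Suppose that
\[
 \|u_0^\pm\|_{L^2(\Omega^\pm)}\,,\quad \|\omega_0^-\|_{L^2(\Omega^-)}\,,\quad
 h\,,\quad |\p\Omega^+|
\]
are small enough, in the sense of \eqref{small1} and \eqref{small2}. Then any
symmetric regular solution of \eqref{euler} on $[0,T)$ with these data
satisfies
\begin{equation}
\label{lifespan}
 T\le C\,W^{-1/2}\,,
\end{equation}
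where $C$ depends only on $\Omega$ and $\rho^\pm$.

In particular, for domains of class $H^{9/2}$ and smooth initial velocities,
the maximal time of existence $T_{max}$ is finite, and one of the following
holds:
\begin{enumerate}
\item[1)] $N(t)\to\infty$ as $t\to T_{max}^-$, where, with $\eta^-$ the flow of
$u^-$,
\[
 N(t)=\|u^-\|_{H^3(\Om)}+\|u^+\|_{H^3(\Op)}+\|\eta^-\|_{H^{9/2}(\Omega^-)}\,;
\]
\item[2)] the interface touches itself or $\p\Omega$ at time $T_{max}$;
\item[3)] $\int_0^{T_{max}}\int_{\p\Omega}|u^-|^2\,dl\,dt=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{Co2019}, smallness is measured against $W$ and the surface tension.
Our conditions relax those used there; they are compared in Remark
\ref{compare}. The bound \eqref{lifespan} only requires $\Omega$ to be of class
$C^1$.
\end{remark}

\section{The vortex sheet problem with surface tension}
\label{problem}

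Let $\Omega\subset\R^2$ be a bounded $C^1$ domain. The bubble is initially a
connected open set $\Omega^+$ with $\overline{\Omega^+}\subset\Omega$, and the
other fluid fills $\Omega^-=\Omega\setminus\overline{\Omega^+}$. The densities
$\rho^\pm$, the gravity $g$ and the surface tension $\sigma$ are positive
constants. The equations are
\begin{subequations}
\label{euler}
\begin{alignat}{2}
 \rho^\pm(u^\pm_t+u^\pm\cdot\nabla u^\pm)+\nabla p^\pm&=-\rho^\pm g e_2
   &\quad&\text{in }\Omega^\pm(t)\,,\label{momentum}\\
 \operatorname{div}u^\pm&=0&&\text{in }\Omega^\pm(t)\,,\\
 (p^+-p^-)\,n&=\sigma\nabla_\tau\tau&&\text{on }\p\Op\,,\label{laplace}\\
 u^+\cdot n&=u^-\cdot n&&\text{on }\p\Op\,,\\
 u^-\cdot n&=0&&\text{on }\p\Omega\,,\label{wall}
\end{alignat}
\end{subequations}
with $u^\pm(\cdot,0)=u_0^\pm$. Here $\Omega^\pm(t)$ is the image of
$\Omega^\pm$ under the flow $\eta^\pm(\cdot,t)$ of $u^\pm$, the unit normal $n$
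points out of $\Om$, and $\nabla_\tau$ is the derivative along the tangent
$\tau=(n_2,-n_1)$.

We call a solution on $[0,T)$ \emph{regular} if:
\begin{itemize}
\item $\p\Op$ is a finite union of disjoint $C^2$ Jordan curves in $\Omega$;
\item $\eta^\pm(\cdot,t):\overline{\Omega^\pm}\to\overline{\Omega^\pm(t)}$ are
$C^1$ diffeomorphisms;
\item $u^\pm$ and $p^\pm$ are bounded in $C^1(\overline{\Omega^\pm(t)})$,
locally uniformly in $t$.
\end{itemize}
The quantities differentiated below are then locally Lipschitz in time, and
formulas for their derivatives hold for almost every $t$. Data and solutions
are \emph{symmetric} if the domains are invariant under $x_1\mapsto-x_1$, with
$u_1^\pm$ odd and $u_2^\pm$ even in $x_1$.

The second part of Theorem \ref{main} is formulated within the local theory of
\cite{ChCoSh2008}, which we take in the planar form used in
\cite[Sections 2, 4 and 6]{Co2019}. Symmetric $H^{9/2}$ domains with smooth,
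compatible, symmetric velocities give a symmetric solution on a maximal
interval $[0,T_{max})$, with $T_{max}>0$. Locally uniformly in time,
$u^\pm\in H^3$, $p^\pm\in H^{5/2}$ and the interface is of class $H^4$, so this
solution is regular by Sobolev embedding. It continues as long as neither 1)
nor 2) occurs. The proof of \eqref{lifespan} does not use this theory.

\section{Notations}
\label{notations}

The area of a domain $D$ is $|D|$ and its perimeter is $|\p D|$. For a vector
field $Z$ we write
\[
 \curl Z=\p_1Z_2-\p_2Z_1\,,\qquad Z\cdot\dx=Z_1\,dx_1+Z_2\,dx_2\,,
\]
and $\omega^-=\curl u^-$. The symbol $\oint$ denotes an integral over $\p\Op$,
oriented with the bubble on its left. Along this boundary $\dx=\tau\,dl$ and
$dx_1=n_2\,dl$.

\section{Conservation of energy}
\label{energy}

The flows preserve area, so $|\Op|=|\Omega^+|$. The kinetic energy, the height
of the center of gravity and the perimeter of the bubble are
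\[
 K=\sum_\pm\frac{\rho^\pm}{2}\int_{\Omega^\pm(t)}|u^\pm|^2\,dx\,,\qquad
 y=\frac1{|\Omega^+|}\int_{\Op}x_2\,dx\,,\qquad P=|\p\Op|\,.
\]
The gravitational energy of the two fluids is $Wy$ plus a constant. Multiplying
\eqref{momentum} by $u^\pm$ and integrating therefore gives
\[
 (K+Wy)'=\oint(p^+-p^-)\,u^-\cdot n\,dl
 =-\sigma\oint\tau\cdot\nabla_\tau u^-\,dl=-\sigma P'\,.
\]
Moreover $\omega^-$ is transported by the flow, by Kelvin's circulation
theorem. We thus have the two classical conservation laws
\begin{equation}
\label{conservation}
 K(t)+Wy(t)+\sigma P(t)=E_0\,,\qquad
 \|\omega^-\|_{L^2(\Om)}=\|\omega_0^-\|_{L^2(\Omega^-)}\,,
\end{equation}
where $E_0=K(0)+Wh+\sigma|\p\Omega^+|$.

\section{Choice of initial data}
\label{data}

The bottom of the container is a graph
$\Gamma_1=\{(s,f(s)):|s|\le L\}\subset\p\Omega$, with $L>0$ and $f(0)=0$. As in
\cite[(6.1) and (6.4)]{Co2019}, we suppose that for some $H>0$ and $\alpha>0$,
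\begin{equation}
\label{graph}
 n_2\le-\alpha\ \text{ on }\Gamma_1\,,\qquad \p\Omega\cap R\subset\Gamma_1\,,
\end{equation}
where $R=\{|x_1|<L,\ x_2<H/2\}$. Fix a smooth function $\chi:\R^2\to[0,1]$ with
bounded gradient which vanishes outside $R$ and equals $1$ on
$Q=\{|x_1|\le L/2,\ x_2\le H/4\}$. Set
\[
 \beta=\|\nabla\chi\|_{L^\infty}\,,\qquad
 \delta=\min\Big(\frac H8,\frac1{2(1+\beta+\rho^-)}\Big)\,,\qquad
 \ell_0=\min\Big(\frac L4,\frac H8\Big)\,.
\]
Let $P_*=2\sqrt{\pi|\Omega^+|}$, so that $P(t)\ge P_*$ by the isoperimetric
inequality. Our smallness assumption is that for some $\ell\in(0,\ell_0]$, with
$b=\min_{|s|\le\ell/4}f(s)\le0$,
\begin{gather}
 |\p\Omega^+|<\ell\,,\qquad E_0-Wb<\sigma\ell\,,\label{small1}\\
 E_0-Wb-\sigma P_*+\|\omega_0^-\|^2_{L^2(\Omega^-)}\le\delta W\,.\label{small2}
\end{gather}

\begin{lemma}
\label{confinement}
For a symmetric regular solution with such data, at all times
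\begin{equation}
\label{bounds}
 \overline{\Op}\subset Q\,,\qquad K(t)+\|\omega^-\|^2_{L^2(\Om)}\le\delta W\,.
\end{equation}
\end{lemma}

\begin{proof}
The bubble is connected, so its diameter is at most $P/2$. By symmetry it lies
in $\{|x_1|\le P/4\}$.

Consider a time at which $P\le\ell$. Then $x_2\ge b$ in the bubble. Otherwise,
moving vertically downwards from one of its points, we would meet
$\p\Omega\cap R$ strictly below $\Gamma_1$, contrary to \eqref{graph}. Hence
$y\ge b$, and $\sigma P\le E_0-Wb<\sigma\ell$. Thus the continuous function $P$
never equals $\ell$. Since $P(0)<\ell$, we have $P<\ell$ and $y\ge b$ at all
times.

Now \eqref{conservation}, \eqref{small2} and $P\ge P_*$ give
\[
 K+\|\omega^-\|^2_{L^2(\Om)}+W(y-b)\le\delta W\,.
\]
This proves the second claim, and also $y\le\delta$. In the bubble we therefore
have $|x_1|\le\ell/4<L/2$ and $x_2\le\delta+\ell/2<H/4$.
\end{proof}

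\begin{remark}
\label{compare}
In \cite{Co2019}, ``small enough'' stands for condition (6.2) and the last
displayed inequality of Section 8 of that paper, namely
\[
 \frac32|\p\Omega^+|+2h+\frac{2E_0}{W}+\frac{2E_0}{\sigma}<2\ell_0\,,\qquad
 E_0+\|\omega_0^-\|^2_{L^2(\Omega^-)}\le c\,W\,,
\]
with an unspecified small $c=c(\Omega,\rho^-)$. The proof there also uses
$y\ge0$. Since $b$ serves above only as a lower bound for $y$, this corresponds
to $b=0$. With $c\le\delta$, these conditions then imply \eqref{small1} and
\eqref{small2} for $\ell=\ell_0$.

The term $b$ covers bottoms which dip below the origin. For any graph and any
$\sigma>0$, our conditions hold with $\ell=2\epsilon$ if $\epsilon$ is small
and
\[
 |h|+|\p\Omega^+|\le\epsilon\,,\qquad
 K(0)+\|\omega_0^-\|^2_{L^2(\Omega^-)}+\sigma(|\p\Omega^+|-P_*)\le\epsilon W\,.
\]
Indeed $b=O(\epsilon)$ and $W=O(\epsilon^2)$. The left side of \eqref{small2}
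is then $O(\epsilon)W$, and $E_0-Wb\le\sigma\epsilon+O(\epsilon^3)$. An example
is a small disk centered on the axis near the origin, with both fluids at rest.
\end{remark}

\section{Evolution of the impulse of the moving fluid bubble}
\label{impulse}

From now on we write $u=u^-$ and $\omega=\omega^-$. Define
\[
 I(t)=\rho^-\oint x_1\,u\cdot\dx-\rho^+\int_{\Op}u_2^+\,dx\,,\qquad
 V=u_1u-\tfrac12|u|^2e_1\,.
\]
The field $V=\big(\frac12(u_1^2-u_2^2),\,u_1u_2\big)$ is the one in the
classical Blasius formula for lift. Since $\operatorname{div}u=0$, it satisfies
\begin{equation}
\label{V}
 |V|=\tfrac12|u|^2\,,\qquad
 \curl V=u_1\omega+u_2\operatorname{div}u=u_1\omega\,.
\end{equation}

\begin{lemma}
\label{kelvin}
For any regular solution, $\displaystyle I'=W+\rho^-\oint V\cdot\dx$.
\end{lemma}

\begin{proof}
We repeat the proof of Kelvin's circulation theorem with the weight $x_1$. Let
$\theta(s)$ be a periodic parameterization of a component of $\p\Omega^+$, and
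let $\gamma(s,t)=\eta^-(\theta(s),t)$. Then $\gamma_t=u\circ\gamma$ and
$\gamma_{tt}=-\nabla(p^-/\rho^-+gx_2)\circ\gamma$, so that
\[
 \p_t(\gamma_1\,\gamma_t\cdot\gamma_s)=\big((u_1u)\circ\gamma\big)\cdot\gamma_s
 +\gamma_1\,\p_s\Big[\Big(\frac{|u|^2}2-\frac{p^-}{\rho^-}-gx_2\Big)
 \circ\gamma\Big]\,.
\]
Integrating by parts in $s$ and summing over the components,
\[
 \rho^-\frac{d}{dt}\oint x_1\,u\cdot\dx
 =\rho^-\oint V\cdot\dx+\oint(p^-+\rho^-gx_2)\,dx_1\,.
\]
In the last integral we may replace $p^-$ by $p^+$, because \eqref{laplace}
gives $\oint(p^+-p^-)\,dx_1=\sigma\oint\nabla_\tau\tau_2\,dl=0$. By Green's
formula and \eqref{momentum} in the bubble, that integral equals
\[
 -\int_{\Op}(\p_2p^++\rho^-g)\,dx=\rho^+\frac{d}{dt}\int_{\Op}u_2^+\,dx+W\,.
 \qedhere
\]
\end{proof}

\section{Finite-time singularity formation}
\label{blowup}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bounds}, $\chi=1$ on $\p\Op$. By \eqref{graph}, $\chi=0$ on
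$\p\Omega\setminus\Gamma_1$. For any $Z\in C^1(\overline{\Om})$, Green's
formula for $\chi Z$ in $\Om$ thus reads
\begin{equation}
\label{green}
 \oint Z\cdot\dx=\int_{\Gamma_1}\chi\,Z\cdot\dx-\int_{\Om}\curl(\chi Z)\,dx\,.
\end{equation}
Here $\Gamma_1$ is oriented from left to right, so that
$dx_1=-n_2\,dl\ge\alpha\,dl$ on it. We apply \eqref{green} twice, in order to
compare both $I'$ and $I$ with
\[
 A(t)=\int_{\Gamma_1}\chi\,|u|^2\,dx_1\ge0\,.
\]

First take $Z=V$. By \eqref{wall}, $u$ is tangent to $\Gamma_1$, and so
$u_1\,u\cdot\dx=|u|^2\,dx_1$ there. The integral over $\Gamma_1$ in
\eqref{green} is therefore $A/2$. By \eqref{V}, \eqref{bounds} and the choice
of $\delta$,
\begin{align*}
 \rho^-\int_{\Om}|\curl(\chi V)|\,dx
 &\le\frac{\rho^-}2\int_{\Om}\big((1+\beta)|u|^2+\omega^2\big)\,dx\\
 &\le(1+\beta+\rho^-)\,\delta W\le\frac W2\,.
\end{align*}
Lemma \ref{kelvin} now gives
\begin{equation}
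\label{lower}
 I'\ge\tfrac12\,(W+\rho^-A)\,.
\end{equation}

Next take $Z=x_1u$, for which $\curl Z=u_2+x_1\omega$. Since $|x_1|\le L$ on
the support of $\chi$, we obtain
\begin{align*}
 |I|\le{}&\frac{\rho^-L}{\alpha}\int_{\Gamma_1}\chi\,|u|\,dx_1
 +\rho^-\int_{\Om}\big((1+\beta L)|u|+L|\omega|\big)\,dx\\
 &+\rho^+\int_{\Op}|u^+|\,dx\,.
\end{align*}
The Cauchy--Schwarz inequality and \eqref{bounds} then give
\begin{equation}
\label{upper}
 I^2\le C_1\,(W+\rho^-A)\,,
\end{equation}
where $C_1$ depends only on $\Omega$ and $\rho^\pm$.

Together, \eqref{lower} and \eqref{upper} yield $W+I^2\le C_2\,I'$, with
$C_2=2(1+C_1)$. Equivalently,
\[
 \frac{d}{dt}\arctan\frac{I}{\sqrt W}=\frac{\sqrt W\,I'}{W+I^2}
 \ge\frac{\sqrt W}{C_2}\,.
\]
The arctangent takes its values in an interval of length $\pi$. Hence
$T\le\pi C_2W^{-1/2}$, which is \eqref{lifespan}.

For the maximal solution of Section \ref{problem}, this gives $T_{max}<\infty$.
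That solution cannot be continued past $T_{max}$, so one of the stated
alternatives holds.
\end{proof}

\begin{remark}
The symmetry, the smallness of the data and the positivity of $\sigma$ enter
the proof of \eqref{lifespan} only through Lemma \ref{confinement}. Under
\eqref{graph}, the bound holds for every regular solution with $\rho^+>\rho^-$
which satisfies \eqref{bounds}.
\end{remark}

\end{document}
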